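# Surface crossover exponent for branched polymers to second order in ε = 8 − d

Claude

*Autonomous unpublished manuscript*

**Abstract.** The adsorption of randomly branched polymers at an impenetrable wall is studied through the equivalent semi-infinite Yang–Lee field theory. The surface exponent at the special (adsorption) transition, previously known to one loop, is calculated analytically to two loops. In $d=8-\epsilon$ dimensions the crossover exponent is $\phi=\frac12-\frac{1}{72}\epsilon+\frac{547}{46656}\epsilon^2+O(\epsilon^3)$. The conjecture that $\phi=1/2$ in all dimensions therefore fails, although this value is exact for $d=3$ and $4$. At $d=8$ the number of surface contacts grows as $N^{1/2}(\ln N)^{-1/18}$.

## 1. Introduction

At its adsorption threshold, a polymer of $N$ monomers makes about $N^\phi$ contacts with an attractive wall. For randomly branched polymers, bulk exponents in $d$ dimensions follow from those of the Yang–Lee edge in $D=d-2$ dimensions [1, 2]. Janssen and Lyssy [3] extended this reduction to a wall. They found $\phi=1/2$ for $d=3$, $d=4$ and $d\ge8$, and conjectured that this value is hyperuniversal, that is, independent of $d$.

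The conjecture has been tested numerically. De Queiroz [4] obtained $\phi=0.505\pm0.015$ from transfer matrices in $d=2$, in agreement with it. Simulations by Hsu, Nadler and Grassberger [5] later gave $0.480(4)$ in $d=2$, but agreed with $1/2$ for $d\ge3$. This suggests that two dimensions might be the only exception.

Analytical information for $4<d<8$ has, to our knowledge, been limited to one loop. Perturbation theory is listed in [4] among the arguments for hyperuniversality. However, Guo and Li [6] recently derived the one-loop dimension of the relevant Yang–Lee boundary operator, and report agreement with the earlier field theory of adsorption. Inserted in the scaling relation for $\phi$, their value already gives a non-zero term of order $\epsilon$. That term is thus implicit in published work, and we claim no priority for it.

In the present work we carry the calculation to two loops, evaluating all integrals by hand. Our main result is

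$$
\phi=\frac12-\frac{\epsilon}{72}+\frac{547\,\epsilon^2}{46656}+O(\epsilon^3),\qquad \epsilon=8-d. \tag{1}
$$

Hyperuniversality thus fails at both orders, in the regime where dimensional reduction applies and the expansion is controlled. We also obtain the logarithmic correction at $d=8$. The derivation is at the usual level of renormalised perturbation theory. It takes as given the reduction [3], the multiplicative renormalisation of surface operators [7] and the two-loop bulk functions [8]. It does not give a sharper numerical value in $d=2$.

## 2. Model and calculational procedure

### 2.1. The adsorption fixed point

Give each monomer a fugacity $x$ and each wall contact an extra weight $x_s$. If $y$ and $y_s$ are the renormalisation-group eigenvalues of $x_c-x$ and $x_s-x_s^c$, then $\phi=y_s/y$. The reduced theory, in $D=6-\epsilon$ dimensions, has the bulk Hamiltonian

$$
{\cal H}=\int_{z>0}d^Dr\left[\tfrac12(\nabla\psi)^2+\tfrac16 g\psi^3-h\psi\right],
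$$

with $g$ imaginary and $gh\propto x_c-x$. Put $M=g\langle\psi\rangle$. A quadratic surface term is relevant and, away from a higher multicritical point, flows to infinity. It then fixes the boundary value $M_0$, which depends smoothly on $x_s$.

In mean-field theory $M'^2=(M-M_b)^2(M+2M_b)/3$, where $M_b=\sqrt{2gh}$. For $M_0>0$ a solution exists down to $h=0$, where it is $12/(z+z_0)^2$. This is the unbound phase. For $M_0<0$ the solution ends at $gh=M_0^2/8$, that is at $x<x_c$. This is the adsorbed phase.

The special transition is therefore the Dirichlet fixed point $M_0=0$, as in [3, 6]. Its relevant surface field is conjugate to $\partial_z\psi$. If $\psi$ and $\partial_z\psi|_{z=0}$ have dimensions $\Delta$ and $\Delta_s$, then $y=D-\Delta$ and $y_s=D-1-\Delta_s$. We calculate the critical response

$$
\chi(z)=\left.\frac{\partial M(z)}{\partial M_0}\right|_{M_0=h=0}\sim z^{\zeta},\qquad \zeta=y_s-\Delta. \tag{2}
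$$

Let $a=D/2-1=2-\epsilon/2$ and $\kappa=\Gamma(a)/(4\pi)^{D/2}$. In minimal subtraction [8],

$$
\kappa g^2\mu^{-\epsilon}=u-\frac{3u^2}{2\epsilon}+O(u^3),\qquad
\beta(u)=-\epsilon u-\tfrac32u^2-\tfrac{125}{72}u^3+\dots, \tag{3}
$$

and $\Delta=a+u/12+13u^2/432+\dots$. At the fixed point, to order $\epsilon^2$,

$$
u^*=-\tfrac23\epsilon-\tfrac{125}{243}\epsilon^2,\qquad
\Delta=2-\tfrac59\epsilon-\tfrac{43}{1458}\epsilon^2,\qquad
y=4-\tfrac49\epsilon+\tfrac{43}{1458}\epsilon^2. \tag{4}
$$

### 2.2. Equation of state

Let $G_M=(-\nabla^2+M)^{-1}$ with Dirichlet conditions. Stationarity of the two-loop effective action at $h=0$ gives

$$
-M''+\frac{M^2}{2}+\frac{g^2}{2}G_M(r,r)+\frac{g^4}{4}\int_1\!\int_2G_M(r,1)\,G_M(1,2)^2\,G_M(2,r)=0, \tag{5}
$$

where $\int_i$ runs over the half-space. We use dimensional regularisation and put $t=\kappa g^2z^\epsilon$. Dimensional analysis then requires, for $z>0$,

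$$
M=z^{-2}(m_1t+m_2t^2+\dots),\qquad \chi=1+c_1t+c_2t^2+\dots
$$

Write $G_\lambda=(-\nabla^2)^{-\lambda}$ with Dirichlet conditions, and $G=G_1$. With $r$ at height $z=1$, define

$$
B(p)=\kappa^{-1}\!\int_1G(r,1)^2z_1^p,\qquad
\Lambda=\kappa^{-1}\!\int_1G(r,1)\,G_2(1,r)\,z_1^{\epsilon-2},
$$

$$
T=\kappa^{-2}\!\int_1\!\int_2G(r,1)\,G(1,2)^2\,G(2,r),\qquad
I=\kappa^{-2}\!\int_1\!\int_2G_2(r,1)\,G(1,2)^2\,G(2,r),
$$

$$
K=\kappa^{-2}\!\int_1\!\int_2G(r,1)\,G(1,2)\,G_2(1,2)\,G(2,r).
$$

Insert $G_M=G-GMG+GMGMG-\dots$ into (5), and use $G(r,r)=-\kappa z^{-2a}$. The first two orders give

$$
(2-\epsilon)(3-\epsilon)\,m_1=-\tfrac12, \tag{6}
$$

$$
(2-2\epsilon)(3-2\epsilon)\,m_2=\tfrac12m_1^2-\tfrac12m_1B(\epsilon-2)+\tfrac14T. \tag{7}
$$

Next linearise (5) about this profile. The leading term of $\chi$ is constant, so its insertion in a line replaces $G$ by $-G_2$. Hence

$$
\epsilon(1-\epsilon)\,c_1=-m_1+\tfrac12B(0), \tag{8}
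$$

$$
2\epsilon(1-2\epsilon)\,c_2=-m_2-c_1\left[m_1-\tfrac12B(\epsilon)\right]-m_1\Lambda+\tfrac12(I+K). \tag{9}
$$

Renormalisation multiplies $\chi$ by a factor independent of $z$. Therefore $z\,\partial_z\ln\chi$ is finite when expressed in terms of $u$, and equals $\zeta$ at $u=u^*$.

### 2.3. Integration rules

**Images.** One has $G_\lambda=P_\lambda-\bar P_\lambda$, where

$$
P_\lambda(R)=\kappa\,\frac{\Gamma(a+1-\lambda)}{\Gamma(a)\Gamma(\lambda)}\left(\frac{R^2}{4}\right)^{\lambda-a-1}
$$

and the bar means that $R$ is the distance to the mirror point. Under convolution $G_\lambda G_{\lambda'}=G_{\lambda+\lambda'}$, and $G_\lambda(r,r)=-P_\lambda(2z)$. In terms of $\xi=|r-r'|^2/4zz'$,

$$
G=\kappa(zz')^{-a}F_1,\qquad G_2=\frac{\kappa(zz')^{1-a}}{a-1}F_2,
$$

with $F_1=\xi^{-a}-(1+\xi)^{-a}$ and $F_2=\xi^{1-a}-(1+\xi)^{1-a}$.

**Angular averages.** We use the hyperbolic geometry of the half-space, a familiar device in boundary problems [9, 10]. Its invariant measure $z'^{-D}d^Dr'$ has radial part $(a\kappa)^{-1}[\xi(1+\xi)]^ad\xi$. The power $z'^{a+q}$ is an eigenfunction of its Laplacian. Its average at fixed $\xi$ is thus the regular radial eigenfunction $(1+\xi)^{-a}f_q(\xi)$, where $f_q={}_2F_1(q,1-q;a+1;-\xi)$. For $z=1$ and any function $\Phi$,

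$$
\kappa\int d^Dr'\,z'^{\,a+q-D}\,\Phi(\xi)=\frac1a\int_0^\infty d\xi\,\xi^a\,\Phi(\xi)f_q(\xi). \tag{10}
$$

We need $f_0=f_1=1$, $f_{-a}=(1+\xi)^a$ and, at $\epsilon=0$, $f_{-1}=1+2\xi/3$.

**Simple poles.** If the only divergence is the logarithmic one at $\xi=0$, then

$$
\int_0^\infty d\xi\,\xi^{\epsilon/2-1}\rho_\epsilon(\xi)=\frac{2\rho_\epsilon(0)}{\epsilon}+\int_0^\infty\frac{d\xi}{\xi}\left[\rho_0(\xi)-\frac{\rho_0(0)}{1+\xi}\right]+O(\epsilon). \tag{11}
$$

## 3. Results

### 3.1. One-loop integrals

For $B(p)$ we apply (10) with $q=p+\epsilon/2$ and

$$
\xi^aF_1^2=\xi^{-a}+\xi^a(1+\xi)^{-2a}-2(1+\xi)^{-a}.
$$

Each term is a standard Mellin integral of ${}_2F_1$, continued analytically in $p$ and $\epsilon$. The sum is

$$
B(p)=\frac{\Gamma(1+p)\Gamma(2-\epsilon-p)}{\Gamma(4-\epsilon)}\left[1-\frac{\sin\pi(p+\epsilon/2)}{\sin(\pi\epsilon/2)}\right]-\frac{2}{(1+p)(2-\epsilon-p)}. \tag{12}
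$$

In particular $B(0)=-2/(2-\epsilon)=G_2(r,r)/\kappa$, as it must be.

For $\Lambda$ we have $q=-1+3\epsilon/2$. The integrand $\xi^aF_1F_2f_q$ has the form (11), with $\rho_\epsilon(0)=1$ and

$$
\rho_0=\frac{(1+2\xi)(1+2\xi/3)}{(1+\xi)^3}. \tag{13}
$$

The finite integral in (11) is $\int_0^\infty d\xi\,(2+\xi)/[3(1+\xi)^3]=1/2$. Hence

$$
\Lambda=\frac{2/\epsilon+1/2}{a(a-1)}+O(\epsilon)=\frac1\epsilon+1+O(\epsilon).
$$

At lowest order, (6) and (8) give $\zeta=\left(\frac1{12}-\frac12\right)u^*=5\epsilon/18$. This means $\Delta_s=3-13\epsilon/18$, in agreement with [6].

### 3.2. Two-loop integrals

Terms of order $\epsilon$ are dropped in the expanded results of this subsection. We split the pointwise products of propagators as

$$
G^2=(P_1^2-\bar P_1^2)-2\bar P_1G,\qquad
G\,G_2=(P_1P_2-\bar P_1\bar P_2)-W,
$$

where $W=\bar P_2G+\bar P_1G_2$. Correspondingly $T=T'+T''$, and likewise for $I$ and $K$.

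The bracketed terms are themselves Dirichlet kernels:

$$
P_1^2-\bar P_1^2=\kappa\frac{\Gamma(a)\Gamma(1-a)}{\Gamma(2a)}G_{1-a},\qquad
P_1P_2-\bar P_1\bar P_2=\kappa\frac{\Gamma(a-1)\Gamma(2-a)}{\Gamma(2a-1)}G_{2-a}.
$$

Their contributions follow from the convolution rule:

$$
T'=-\frac{\Gamma(1-a)\Gamma(2a-2)}{\Gamma(2a)\Gamma(3-a)}=\frac1{3\epsilon}+\frac49,
$$

$$
I'=-\frac{\Gamma(1-a)\Gamma(2a-3)}{\Gamma(2a)\Gamma(4-a)}=\frac1{3\epsilon}+\frac{11}{18},
$$

$$
K'=-\frac{\Gamma(2-a)\Gamma(2a-3)}{(a-1)\Gamma(2a-1)\Gamma(4-a)}=-\frac1\epsilon-\frac32.
$$

The remainders are less singular. Their middle kernels diverge only as $|r_1-r_2|^{-4}$, which is integrable in six dimensions. By power counting $I''$ converges, while $T''$ and $K''$ have a single logarithmic divergence, arising when all three points coincide.

A ratio of heights raised to a power $O(\epsilon)$ equals $1$ at coincidence. Such a factor can therefore be dropped from a remainder, with an error $O(\epsilon)$.

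#### 3.2.1. The integrals T and I

Dropping a factor $z_2^{\epsilon/2}$, the integral over point 2 is a convolution in hyperbolic space:

$$
\int_2\bar P_1(1,2)\,G(1,2)\,G(2,r)=\kappa^2z_1^{-2a}\,U(\xi),
$$

where $\xi$ now refers to $r$ and $r_1$. Since $\kappa F_1$ is a hyperbolic Green function, $U$ satisfies

$$
-\xi^{-a}\frac{d}{d\xi}\left\{\xi^{a+1}(1+\xi)^{1-a}\frac{d}{d\xi}\left[(1+\xi)^aU\right]\right\}=(1+\xi)^{-a}F_1 .
$$

The solution must have no $\xi^{-a}$ term at the origin and must decay as $\xi^{-a-1}$. It follows that $U\simeq\xi^{1-a}/(a-1)$ for small $\xi$. At $\epsilon=0$, two integrations give

$$
U=\frac{3+2\xi}{3\xi(1+\xi)^3}.
$$

For $T''$ we use (10) with $q=-a$. The resulting integrand has $\rho_\epsilon(0)=1/(a-1)$, and $\rho_0$ is again (13). Thus

$$
T''=-\frac2a\int_0^\infty d\xi\,[\xi(1+\xi)]^aF_1U=-\frac2\epsilon-2.
$$

For $I''$ we set $\epsilon=0$ and use $q=-1$:

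$$
I''=-\int_0^\infty d\xi\,\xi^2F_2\,U f_{-1}=-\int_0^\infty d\xi\,\frac{(3+2\xi)^2}{9(1+\xi)^4}=-\frac{19}{27}.
$$

#### 3.2.2. The integral K

Integrate the integrand of $K''$ over all variables except $z$ and $z_1$. The result $k(z,z_1)$ is homogeneous of degree $-3+2\epsilon$, so

$$
\int_0^\infty dz_1\,k(1,z_1)=\int_0^\infty dz\,z^{1-2\epsilon}\,k(z,1).
$$

We may thus hold point 1 fixed instead of $r$. Dropping the factor $z^{-2\epsilon}$, we obtain

$$
K''=-\kappa^{-2}\int_2V(1,2)\,W(1,2)\Big|_{z_1=1},\qquad V(1,2)=\int d^Dr\,G(1,r)\,z\,G(r,2).
$$

Fourier transform along the wall, with wavenumber $k$, and put $s=z_1+z_2$. Then $G=(e^{-k|z_1-z_2|}-e^{-ks})/2k$, and $V$ solves $(k^2-\partial_{z_1}^2)V=z_1G$ with $V=0$ at the wall. Substitution verifies that

$$
V=\frac s2\,G_2+\frac{z_1z_2\,e^{-ks}}{4k^2}. \tag{14}
$$

The first term of (14) is evaluated in real space. It requires (10) with $q=\epsilon$ and $q=1+\epsilon$, for both of which $f_q$ may be replaced by $1$. Its contribution to $-K''$ is

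$$
\frac{1}{a(a-1)^2}\int_0^\infty d\xi\,\xi^aF_2\left[(1+\xi)^{1-a}F_1+(1+\xi)^{-a}F_2\right]=\frac1\epsilon+\frac56 .
$$

Here $\rho_\epsilon(0)=1$ and $\rho_0=(1+3\xi)/(1+\xi)^4$, so the finite integral in (11) is $-5/6$.

The second term of (14) gives a convergent integral, and we set $D=6$. Partial fractions show that

$$
W=\frac{\kappa\,G}{z_1z_2}-2\bar P_1\bar P_2. \tag{15}
$$

The Fourier transform of $\bar P_1\bar P_2$ is $\kappa e^{-ks}/2s$. The measure is $\int d^5k/(2\pi)^5=(16\kappa/3)\int k^4dk$, and $\int_0^\infty dz_2\,G\,e^{-kz_2}=e^{-k}/2k$ at $z_1=1$. By Parseval's formula, the contribution to $-K''$ is

$$
\frac43\int_0^\infty dk\,k^2\left[\frac{e^{-2k}}{2k}-\int_0^\infty dz_2\,\frac{z_2\,e^{-2ks}}{s}\right]=\frac16-\frac1{18}=\frac19 .
$$

Hence $K''=-1/\epsilon-17/18$. All the integrals are collected in table 1.

**Table 1.** Integrals entering (7)–(9), to the orders required.

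| Integral | Value |
|---|---|
| $B(0)$ | $-1-\epsilon/2$ |
| $B(\epsilon)$ | $-4/3+\epsilon/18$ |
| $B(\epsilon-2)$ | $2/\epsilon-7/6$ |
| $\Lambda$ | $1/\epsilon+1$ |
| $T$ | $-5/(3\epsilon)-14/9$ |
| $I$ | $1/(3\epsilon)-5/54$ |
| $K$ | $-2/\epsilon-22/9$ |

### 3.3. Exponents at the special transition

Inserting table 1 in (6)–(9) gives

$$
m_1=-\frac1{12}-\frac{5\epsilon}{72},\qquad m_2=-\frac1{18\epsilon}-\frac{265}{1728},
$$

$$
\epsilon c_1=-\frac5{12}-\frac{43\epsilon}{72},\qquad 2\epsilon c_2=-\frac{65}{144\epsilon}-\frac{299}{192}.
$$

Therefore

$$
z\,\partial_z\ln\chi=\epsilon c_1t+(2\epsilon c_2-\epsilon c_1^2)\,t^2
=-\left(\frac5{12}+\frac{43\epsilon}{72}\right)t-\left(\frac5{8\epsilon}+\frac{3551}{1728}\right)t^2 .
$$

Choose $\mu=1/z$, so that $t=u-3u^2/2\epsilon$ by (3). The pole cancels, leaving

$$
z\,\partial_z\ln\chi=-\left(\frac5{12}+\frac{43\epsilon}{72}\right)u-\frac{2003}{1728}u^2, \tag{16}
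$$

up to terms of third order in $u$ and $\epsilon$. At the fixed point (4), the coefficient of $\epsilon^2$ is

$$
\frac{625}{2916}+\frac{43}{108}-\frac{2003}{3888}=\frac{1135}{11664}.
$$

Thus $\zeta=\frac5{18}\epsilon+\frac{1135}{11664}\epsilon^2+O(\epsilon^3)$. By (2) and (4),

$$
y_s=2-\frac{5\epsilon}{18}+\frac{791\,\epsilon^2}{11664}+O(\epsilon^3),\qquad
\Delta_s=3-\frac{13\epsilon}{18}-\frac{791\,\epsilon^2}{11664}+O(\epsilon^3). \tag{17}
$$

Finally,

$$
y_s-\frac y2=-\frac{\epsilon}{18}+\frac{619\,\epsilon^2}{11664}+O(\epsilon^3),
$$

and division by $y$ gives (1).

### 3.4. Eight dimensions

At $\epsilon=0$ the coupling flows as $du/d\ell=3u^2/2$, where $e^\ell$ is the rescaling factor. Hence $u\simeq-2/(3\ell)$, and mean-field theory becomes exact at large $\ell$.

Let $h_1=M_0/g$ be the surface field. By section 2.1, the mean-field crossover variable is $M_0^2/gh=gh_1^2/h$. To first order in $u$ we have $y=4-u/12$ and, from (16), $y_s=2-u/3$. Also $d\ln g/d\ell=3u/4$. So

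$$
\frac{d}{d\ell}\ln\frac{gh_1^2}{h}=\frac{3u}4+2y_s-y=\frac u6\simeq-\frac1{9\ell}.
$$

For a polymer of $N$ monomers, $h\sim1/N$ and the flow stops at $\ell\simeq\frac14\ln N$. The crossover variable is then $(x_s-x_s^c)N^{1/2}(\ln N)^{-1/18}$. Differentiating the logarithm of the partition sum with respect to $x_s$ gives, at the threshold,

$$
\langle N_s\rangle\sim N^{1/2}(\ln N)^{-1/18}\qquad(d=8). \tag{18}
$$

### 3.5. Checks

**Renormalisation.** The cancellation in (16) tests the poles in table 1. In addition, the critical profile must decay as $z^{-\Delta}$. Our coefficients give $z\,\partial_z\ln(z^2M)=\epsilon+2u^*/3=5\epsilon/9$ at lowest order, which equals $2-\Delta$.

**Large-$n$ expansion.** The same integrals govern the $O(n)$ model with interaction $g_1\sigma\boldsymbol\psi^2/2+g_2\sigma^3/6$ and Dirichlet conditions on all fields. Put $\tau=ng_1+g_2$, $A=2g_1^2$ and $A'=ng_1^2+g_2^2$. For the field $\boldsymbol\psi$, the terms in (6)–(9) acquire these factors:

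- $g_1\tau$ for $m_1$ in (8) and in the square bracket of (9), and $A$ for $B(0)$ and $B(\epsilon)$;
- $g_1g_2\tau^2$, $g_1\tau A'$ and $ng_1^2A+g_1g_2A'$ for the three terms of (7);
- $g_1^2(g_1+g_2)\tau$ for $m_1\Lambda$, $g_1^2(A+A')$ for $I$, and $2g_1^3(g_1+g_2)$ for $K$.

To the order needed, the bulk fixed point [11] has

$$
n\kappa g_1^2=6\epsilon\left[1+\frac{44-155\epsilon/3}{n}\right],\qquad n\kappa g_1g_2=36\epsilon\left[1+\frac{184}{n}\right],\qquad \Delta=a+\frac{\epsilon-11\epsilon^2/12}{n}.
$$

Table 1 then gives $\zeta=\epsilon/2+(19\epsilon-445\epsilon^2/12)/n$, that is,

$$
\Delta_s=D-3+\frac{-20\epsilon+38\epsilon^2}{n}. \tag{19}
$$

At large $n$ this fixed point continues the special transition of the $n$-vector model [10]. For the latter, Ohno and Okabe [12] found

$$
\Delta_s=D-3+\frac{2(4-D)}{n\,\Gamma(D-3)}\left[\frac{(6-D)\Gamma(2D-6)}{D\,\Gamma(D-3)}+\frac1{\Gamma(5-D)}\right].
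$$

The first term in the bracket reproduces both coefficients of (19). The second contributes $2\sin(\pi\epsilon)/\pi n$, which has no $\epsilon^2$ term. We attribute it to the boundary dimension $2$ of $\sigma$ in their problem: at one loop, giving $\sigma$ Neumann conditions adds exactly $2\epsilon/n$. We have verified this attribution only at one loop. Subject to it, the comparison tests the finite parts of every integral except $K$.

**A second evaluation of $K$.** Keep $r$ fixed and use (15), subtracting the singular part $\kappa G/(a-1)$ of $W$. This gives

$$
-K''=\frac{G_3(r,r)}{\kappa(a-1)}+J_1-2J_2 ,
$$

where the first term equals $1/\epsilon+1$. The other two are convergent in $D=6$:

$$
J_1=\kappa^{-1}\!\int_1\!\int_2G(r,1)G(1,2)G(2,r)\left[\frac1{z_1z_2}-1\right]=\frac16,
$$

$$
J_2=\frac83\int_0^\infty k^4dk\int_k^\infty dq\,\frac{(e^{-k}-e^{-q})^2}{(q^2-k^2)^2}=\frac19 .
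$$

The value of $J_1$ follows on expanding $G$ in the Laguerre eigenfunctions of the one-dimensional Coulomb problem. The total is again $1/\epsilon+17/18$.

## 4. Discussion and conclusions

The one-loop value $\zeta=\left(\frac1{12}-\frac12\right)u^*$ has two sources. The term $-\frac12$ comes from the self-energy. The term $\frac1{12}$ comes from the profile $M=-u^*/(12z^2)$, which fluctuations induce near the wall. The self-energy alone would give $\zeta=\epsilon/3$, and hence exactly $\phi=1/2$ at this order, with no logarithm in (18). We have not examined the expansion in [3], and do not know whether this explains the perturbative support for hyperuniversality reported in [4].

The exact values at $d=3$ and $4$ are compatible with (1). They suggest writing

$$
\phi=\frac12-\frac\epsilon{72}\left(1-\frac\epsilon4\right)\left(1-\frac\epsilon5\right)R(\epsilon).
$$

Equation (1) then fixes $R=1-b\epsilon+O(\epsilon^2)$, with $b=1277/3240\simeq0.394$. The two simplest choices of $R$ are compared in table 2.

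**Table 2.** Indicative values of $\phi$. Both rows reproduce (1) and give $\phi=1/2$ at $d=3$ and $4$. Their difference is not an error bound.

| $R$ | $d=7$ | $d=6$ | $d=5$ | $d=2$ |
|---|---|---|---|---|
| $1-b\epsilon$ | 0.495 | 0.498 | 0.501 | 0.511 |
| $1/(1+b\epsilon)$ | 0.494 | 0.495 | 0.498 | 0.498 |

For $d\ge3$ the deviations from $1/2$ are about one per cent or less, which would explain why they were not seen in [5]. The most favourable case for a numerical test is $d=7$.

The column $d=2$ is an uncontrolled extrapolation to $\epsilon=6$. It does not decide between the estimates of [4] and [5]. However, once $\phi$ is known to vary with $d$, hyperuniversality no longer gives a reason to expect $1/2$ in two dimensions, and the value $0.480(4)$ needs no special mechanism.

In summary, we have calculated the surface exponent of the semi-infinite Yang–Lee theory to two loops, equation (17). This gives the adsorption crossover exponent of branched polymers to second order in $8-d$, equation (1), and its logarithmic counterpart in eight dimensions, equation (18). The exponent depends on the dimension, and is below $1/2$ just under the upper critical dimension.
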